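\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}%
{3.5ex plus 1ex minus .2ex}{2.3ex minus .2ex}%
{\normalfont\normalsize\bfseries}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0.7cm}%
{1.5ex plus .2ex minus .2ex}{-1ex}%
{\normalfont\normalsize\bfseries}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{center}
{\LARGE Almost overlap-free words modulo $x^2=x^3$:\\[4pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Plyushchenko and Shur proved that almost overlap-free binary words represent
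distinct elements of the free Burnside semigroup satisfying $x^2=x^3$, with two
trivial exceptions, and that the word problem for these elements is solvable in
linear time. We give a short self-contained proof of both results. It describes
the replacement of a square by a cube in terms of the maximal alternating factors
of a word, and then proceeds by one induction over a slightly larger set of
representatives.
\end{abstract}

\section*{Introduction}

Two words represent the same element of a free Burnside semigroup satisfying
$x^n=x^{n+m}$ if one can be turned into the other by repeatedly exchanging factors
$Y^n$ and $Y^{n+m}$. The word problem asks whether this is possible for two given
words. For $n\ge3$ it is decidable, by the work of de~Luca and Varricchio,
McCammond, do~Lago, and Guba; for $n=1$ it reduces to the corresponding problem for
groups. An account of these results is given in~\cite{LaSi}. To our knowledge, the
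problem is still open for the identity $x^2=x^3$, which was singled out by
Brzozowski~\cite{Brz}. For this identity it suffices to consider two
generators~\cite{Ply11}.

Partial solutions come from the Thue--Morse morphism, whose connection with the
two-generated semigroup was found by Bakirov and Sukhanov~\cite{BaSu}.
Plyushchenko~\cite{Ply09} showed that distinct overlap-free words are inequivalent.
Plyushchenko and Shur~\cite{PS} extended this to almost overlap-free words and gave
a linear-time algorithm for their classes; in~\cite{PSDLT} they proved that these
classes are regular languages. The proof in~\cite{PS} is long, and it rests on a
series of results from~\cite{BaSu,Ply09}. Our purpose is to prove the two theorems
of~\cite{PS} briefly and from the definitions.

We first fix the notation. Words are taken over $\Sigma=\{a,b\}$, and $\lambda$ is
the empty word. The \emph{negation} $\overline U$ of $U$ is obtained by exchanging
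$a$ and $b$. An \emph{overlap} is a word $eYeYe$ with $e\in\Sigma$, $Y\in\Sigma^*$,
that is, a word of length $2p+1$ with period $p$. A word is \emph{overlap-free} if
none of its factors is an overlap, and \emph{almost overlap-free} if all its proper
factors are overlap-free. Words $XYYZ$ and $XYYYZ$ with $Y\ne\lambda$ are called
\emph{neighbours}. We write $U\sim V$, and call $U$ and $V$ \emph{equivalent}, if
they are joined by a chain of neighbours. The class of $U$ is $[U]$, and the
semigroup in question is $\Sigma^+/{\sim}$.

\begin{theorem}[\cite{PS}]\label{Th1}
The classes $[aa]$ and $[bb]$ contain exactly two almost overlap-free words each.
No other class contains more than one.
\end{theorem}

\begin{theorem}[\cite{PS}]\label{Th2}
There is an algorithm that decides in time $O(\max\{|U|,|V|\})$ whether $U\sim V$,
provided that at least one of the classes $[U]$, $[V]$ contains an almost
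overlap-free word.
\end{theorem}

We call a word \emph{canonical} if it is overlap-free or is a proper prefix of a
cube $Y^3$ such that $YY$ is overlap-free. Prefixes of canonical words are
canonical. Both theorems will be derived from the following one.

\begin{theorem}\label{Th3}
There is a function $N\colon\Sigma^*\to\Sigma^*$, computable in linear time, such
that $N(U)\sim U$ for all $U$, and $N(U)=W$ whenever $U$ is equivalent to a
canonical word~$W$.
\end{theorem}

The plan of the algorithm is that of~\cite{PS}: remove some factors, trim the ends,
invert the Thue--Morse morphism, and turn a cube into a square on the way back. The
removal of factors goes back to~\cite{BaSu}, the treatment of tails and the
exceptional class of Subsection~\ref{Exc} to~\cite{Ply09}, and the notion of a bad
pair to~\cite{PS}. The underlying decomposition of overlap-free words is due to
Restivo and Salemi~\cite{ReSa}. We prove everything we need from these sources.

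The simplification has two origins. First, one invariant, the \emph{height} of a
piece of a word, does the work of the three reductions, the
$\widetilde{AB}$-whole words, the non-reducible tails, and the quasi-neighbours
of~\cite{PS}. Second, bad pairs, which take up the longest section of~\cite{PS},
need not be followed through the levels of the recursion. Once the induction covers
all canonical words, two simple facts about prefixes dispose of them.

Section~\ref{Tools} collects the tools, and Section~\ref{Cores} describes one level
of the recursion. The function $N$ is defined in Section~\ref{Proc}, bad pairs are
treated in Section~\ref{Bad}, and the theorems are proved in Section~\ref{Proofs}.

\section{The main tools}\label{Tools}

The \emph{Thue--Morse morphism} is given by $\varphi(a)=ab$, $\varphi(b)=ba$. Like
every morphism, it maps equivalent words to equivalent words. It maps an overlap of
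period $p$ to a word of length $4p+2$ with period $2p$, which gives the following.

\begin{observation}\label{Phi}
If $U$ contains an overlap, then so does $\varphi(U)$, even after either its first
or its last letter is removed.
\end{observation}

\subsection{Prefixes and reducts.}
Our first lemma is a form of a familiar fact about Burnside semigroups: equivalent
words pass from one $\mathcal R$-class to the next through the same edges of the
Cayley graph (cf.~\cite{LaSi}).

\begin{lemma}\label{Prefix}
Let $S$ be a word and $e$ a letter such that $SeT\not\sim S$ for all words $T$.
Then every word equivalent to $Se$ has a prefix $S_0e$ with $S_0\sim S$.
\end{lemma}

\begin{proof}
Let $XY^kZ$, where $k\in\{2,3\}$, have such a prefix $S_0e$. We find one in its
neighbour $XY^{5-k}Z$. If $S_0e$ is a prefix of $XYY$, we keep it. If $S_0$ begins
with $XY^k$, we change this exponent. Otherwise $k=3$, $S_0=XYYT_1$, and
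$S_0eT_2=XYYY$ for some $T_1,T_2$. Then $S_0eT_2T_1\sim S_0$, contrary to the
hypothesis.
\end{proof}

Call $V$ a \emph{reduct} of $U$ if $V\sim U$, $|V|\le|U|$, and every overlap-free
prefix of $U$ is a prefix of $V$. This relation is reflexive and transitive, and an
overlap-free word is its own only reduct. Replacing a cube by a square produces a
reduct, because an overlap-free prefix of $XYYYZ$ is a prefix of $XYY$.

\subsection{Blocks and pieces.}
A word is \emph{alternating} if it contains neither $aa$ nor $bb$. Cutting a word
in the middle of every $aa$ and every $bb$, we divide it into alternating
\emph{blocks}; each block but the first begins with the last letter of the
preceding one. The first and last blocks are \emph{end blocks}, and the others are
\emph{inner}. A block is \emph{even} or \emph{odd} according to its length.

The \emph{weight} of a block $B$ is $w(B)=\min\{|B|,4\}$. Two blocks are
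\emph{similar} if they are equal, or if both have weight~4 and they have the same
parity and first letter. Similar blocks are equivalent, since $abab\sim ababab$. To
\emph{lengthen} a block is to replace it by a longer similar one.

Odd inner blocks are called \emph{loops}, and all other blocks \emph{anchors}. A
\emph{piece} consists of two consecutive anchors $A,A^*$ and the loops between
them. Its \emph{height} is the largest of the number $\min\{w(A),w(A^*)\}$ and the
weights of its loops. The piece is \emph{plain} if its height is
$\min\{w(A),w(A^*)\}$, that is, if each loop weighs at most as much as each of the
two anchors. For example,
\[
a\,|\,aba\,|\,ab\,|\,baba\,|\,aba\,|\,abab
\]
has two loops and three pieces, of heights $3,2,4$. Only the first piece is not
plain.

\begin{lemma}\label{Plain}
Deleting all loops of a plain piece produces a reduct.
\end{lemma}

\begin{proof}
Delete the loops one by one, each time taking a lightest loop $B$. Both adjacent
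blocks have weight at least $w(B)$. Since $B$ is odd, the left one ends with $B$
and the right one begins with $B$, provided that they are at least as long as $B$.
If $|B|\le3$, the deletion therefore replaces $BBB$ by $BB$. If $|B|\ge5$, we
lengthen both adjacent blocks, replace $BBB$ by $BB$, and restore their lengths. In
this case an overlap-free prefix contains at most four letters of $B$, and the
block after $B$ begins with the same four letters.
\end{proof}

\subsection{Local and global pairs of neighbours.}
Let $U=XYYZ$ and $V=XYYYZ$. If $Y$ is not alternating, write $Y=PMQ$, where $P$ and
$Q$ are its end blocks, and put $D=QP$. Then $U$ and $V$ are divided into blocks as
follows, the omitted parts being the same:
\begin{equation}\label{Form}
U=\cdots L\;M\,D\,M\;R\cdots,\qquad V=\cdots L\;M\,D\,M\,D\,M\;R\cdots.
\end{equation}
Here $L$ is a block ending with $P$, and $R$ is a block beginning with $Q$. The
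word $M$ is a possibly empty product of inner blocks, and $D$ is either one inner
block or two inner blocks $Q,P$.

\begin{lemma}\label{Moves}
Every pair $U=XYYZ$, $V=XYYYZ$ is of one of two kinds.

\textup{1) Local:} $U$ and $V$ have equally many anchors, corresponding anchors are
similar, and corresponding pieces have equal heights.

\textup{2) Global:} $|Y|\ge4$, the form~\eqref{Form} holds, and either $M$ contains
an even block or $D$ consists of two even blocks.
\end{lemma}

\begin{proof}
If $Y$ is alternating of even length, then $V$ arises from $U$ by lengthening one
block. If $Y$ is alternating of odd length, then $V$ arises by inserting the loop
$Y$ between two blocks that are at least as long as $Y$. In both cases the pair is
local.

Otherwise we have~\eqref{Form}. An odd block ends with the same letter as its
predecessor, and an even block with the other letter. As $L$ and $D$ end with the
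same letter, the number of even blocks in $MD$ is even. If it is zero, we only
insert copies of loops into a piece that already contains them, and the pair is
local. If it is at least two, then $|Y|=|MD|\ge4$ and the pair is global.
\end{proof}

To \emph{clean} a word $U$, delete all loops of its plain pieces and then, working
from left to right, replace cubes $Y^3$ with $|Y|\le3$ by squares until none is
left. Denote the result by $U^\circ$. The replacements are local and create no
loops, so Lemmas~\ref{Plain} and~\ref{Moves} give the following.

\begin{observation}\label{Clean}
The word $U^\circ$ is a reduct of $U$, with similar anchors and the same heights of
pieces. It has no blocks longer than $5$, no loops of length $1$, and no loops in
plain pieces.
\end{observation}

\subsection{The exceptional class.}\label{Exc}
Put $E=aabaabbaabaa$. Let $\K$ be the set of words that begin with $a^iba$ and end
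with $aba^j$ for some $i,j\ge2$, contain $bb$, and do not contain $bab$.

\begin{lemma}\label{Kclass}
We have $\K=[E]$, and $E$ is a reduct of every word in $\K$. No other word of $\K$
is canonical.
\end{lemma}

\begin{proof}
Neighbours $XYYZ$ and $XYYYZ$ have the same factors of length at most~3, apart from
$aaa$ and $bbb$. If one of them begins with $a^iba$, $i\ge2$, then either this
prefix lies in $XYY$, or $YY$ lies in $a^i$ and only $i$ changes, remaining at
least~2. Suffixes behave in the same way. So $\K$ is a union of classes.

Let $U\in\K$. Reduce all cubes of letters to squares and cut in the middle of each
$bb$. We get $U\sim aa\,Z_0Z_1\cdots Z_k\,aa$, where $k\ge1$ and each $Z_i$ has the
form $b(aab)^r=(baa)^rb$ with $r\ge1$. In particular, $|U|\ge|E|$. Since $aaZ_0$
and $Z_kaa$ are powers with exponent at least~2, the values of $r$ in $Z_0$ and
$Z_k$ can be changed at will. Make them larger than all the others. A shortest
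$Z_i$ with $0<i<k$ is then the middle of a cube and can be deleted. Repeating this,
we get $U\sim aa\,baab\,baab\,aa=E$.

Suppose that some prefix of $U$ is not a prefix of $E$, and take the shortest one.
The definition of $\K$ excludes $b$, $ab$, $aabb$, and words ending with $bab$. In
all remaining cases this prefix ends with one of the overlaps $aaa$, $bbb$,
$aabaaba$, $baabbaabb$, $baabaab$. Hence $E$ is a reduct of $U$.

So if $U$ is overlap-free, then $U=E$. If $U$ is canonical but not overlap-free,
then it is a prefix of some $Y^3$ and begins with the overlap-free square $YY$,
which must be a prefix of $E$. Then $Y\in\{a,aab\}$, and $U$ does not contain $bb$,
a contradiction.
\end{proof}

\section{Admissible words and their cores}\label{Cores}

The first or last piece of a word is a \emph{tail} if it has height~3 and its
anchors are an end block of length~1 and an inner block of length~2. A word is
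\emph{admissible} if it has an even inner block and each of its pieces is plain or
is a tail.

Let $U$ be admissible, with anchors $A_0,\dots,A_{n+1}$. If the first piece is a
tail, put $x=A_0$ and redefine $A_0$ to be $x\overline xx$, which is a heaviest
loop of this tail. Otherwise put $x=\lambda$. Treat $A_{n+1}$ in the same way,
obtaining $y$. We call the resulting $A_0,\dots,A_{n+1}$ the \emph{main blocks} of
$U$. Let $c$ be the first letter of $A_0$ if $A_0$ is odd, and $c=\lambda$
otherwise. Let $d$ be the last letter of $A_{n+1}$ if $A_{n+1}$ is odd, and
$d=\lambda$ otherwise. An even alternating word is the image under $\varphi$ of a
power of a letter. Therefore
\[
A_0A_1\cdots A_{n+1}=c\,\varphi(U')\,d,\qquad U'=A_0'A_1'\cdots A_{n+1}',
\]
where $A_i'$ is a power of a letter with exponent $\lfloor|A_i|/2\rfloor$. We call
$U'$ the \emph{core} and $(x,c,d,y)$ the \emph{frame} of $U$. Replacing main blocks
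by similar ones changes neither the frame nor the class of the core.

If $U$ has one loop in each tail and no other loops, then
\begin{equation}\label{Dec}
U=x\,c\,\varphi(U')\,d\,y.
\end{equation}
This applies to every admissible word that results from cleaning, by
Observation~\ref{Clean} and because two loops of length~3 in a tail would give a
cube of period~3.

\subsection{Cores of canonical words.}
The next lemma shows that passing to the core does not lead out of the set of
canonical words.

\begin{lemma}\label{Canon}
Let $W$ be canonical.

\textup{1)} If $W$ is not admissible, then it has no even inner block. Either it
has no loops and no blocks longer than $5$, or it is a factor of length at most $8$
of a power of $aab$ or $bba$.

\textup{2)} If $W$ is admissible, then it satisfies~\eqref{Dec}, the core $W'$ is
canonical, and $c\varphi(W')d$ is not a cube.

\textup{3)} If $W$ is admissible and $c,d\ne\lambda$, then $W'd$ is canonical. If,
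in addition, $W'd$ is overlap-free, then so is $\overline cW'$.
\end{lemma}

\begin{proof}
First let $W$ be overlap-free. It has no blocks longer than~4 and no loops of
length~1. A loop of length~3 between blocks of lengths $i$ and $j$ lies in a factor
with period~3 and length $\min\{i,3\}+3+\min\{j,3\}$. So $i+j\le3$, and an adjacent
block of length~1 must be an end block. Thus, up to negation,
\begin{equation}\label{Loops}
\begin{gathered}
\text{either $W\in\{aabaa,\,aabaab,\,baabaa\}$,}\\
\text{or any given loop lies in a prefix $aabaabb$ or in a suffix $bbaabaa$.}
\end{gathered}
\end{equation}
This gives 1) and~\eqref{Dec}. The word $c\varphi(W')d$ is overlap-free, so it is
not a cube. By Observation~\ref{Phi}, the word $W'$ is overlap-free, and so are
$W'd$ and $\overline cW'$ when $c,d\ne\lambda$.

Now let $W$ be a prefix of $Y^3$, where $YY$ is overlap-free and
$2|Y|<|W|<3|Y|$. If $|Y|\le3$, then $W$ is $ababa$, $babab$, or a factor of a power
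of $aab$ or $bba$, and it is as described in~1). Let $|Y|\ge4$; then $Y$ is not
alternating.

We claim that $YY$ has no loops. Otherwise, by~\eqref{Loops}, we may assume up to
negation and reversal that $YY$ begins with $aabaabb$. This word has no period less
than~7, so it is a prefix of $Y$. Its copy in the second $Y$ then contains a loop
forbidden by~\eqref{Loops}.

By~\eqref{Form}, the cube $Y^3$ has the same inner blocks as $YY$, and so all of
them are even. Hence $W$ is admissible, $W=c\varphi(W')d$, and $|Y|=|MD|$ is even.
The end blocks of $Y$ are either both even, or both odd with $D$ a single block. In
both cases $Y=c\varphi(F)\overline c$ for some $F$. With $H=F\overline c$ we have
$Y^kc=c\varphi(H^k)$ for all $k$. So $HH$ is overlap-free by
Observation~\ref{Phi}, and $W'$ is a proper prefix of $H^3$. If $c,d\ne\lambda$,
then $W'd$ is a prefix of $H^3$ whose length $|W|/2$ lies strictly between $2|H|$
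and $3|H|$. It is therefore canonical and not overlap-free. Finally, if $W=T^3$,
then $|T|<|Y|$, and the prefix of $W$ of length $2|T|+1$ is an overlap inside $YY$,
which is impossible.
\end{proof}

\subsection{Cores of neighbours.}
We come to the central lemma.

\begin{lemma}\label{Key}
Suppose that one of two neighbours $U,V\notin\K\cup\overline\K$ is admissible. Then
both are admissible and have the same frame $(x,c,d,y)$. Moreover, either
$U'\sim V'$, or $c=\overline d\ne\lambda$ and, for some word $F$, one of the cores
is equivalent to $FdF$ and the other to $FdFdF$.
\end{lemma}

\begin{proof}
For a local pair, the first assertion is immediate and $U'\sim V'$. Let the pair be
global, with the notation of~\eqref{Form}.

\textbf{Step 1: admissibility.} Since $MD$ contains an even block, $U$ and $V$ have
the same first piece and the same last piece. Hence their frames agree if both
words are admissible. If $M$ contains an even block, then $V$ is obtained by
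repeating the stretch between two copies of this block, and the sets of remaining
pieces of $U$ and $V$ coincide. Otherwise $D$ consists of the even blocks $Q,P$,
and the only difference between these sets is that $V$ has the piece $PMQ$. So we
only have to show that $PMQ$ is plain when $U$ is admissible.

Consider the piece of $U$ that ends with the block $Q$ of $D$, and the piece that
begins with the block $P$ of $D$. The former contains $L$ and $M$; the latter
contains $M$ and $R$. If both are plain, then no loop of $M$ is heavier than $Q$ or
$P$, as required. If the latter is a tail, then $|P|=2$ and $|Q|\le|R|\le3$, whence
$|P|=|Q|=2$. The same holds if the former is a tail. So it is enough that one of
the two pieces is plain. But if both are tails, then up to negation the anchors of
$U$ are $a,ab,ba,a$, its loops are $a$ or $aba$, and a loop $aba$ occurs in each
tail. This means that $U\in\K$, which is excluded.

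\textbf{Step 2: cores.} Let $A$ be the main block that corresponds to the last
anchor at or before $L$. It ends with the same letter as $L$. Also $w(A)\ge w(L)$:
if $L$ is a loop, then its piece is not the last one, so it is plain or is a tail
at the left end. Lengthening $A$ if necessary, we may assume that $A$ ends with
$P$. Symmetrically, we may assume that the main block $A^*$ corresponding to the
first anchor at or after $R$ begins with $Q$. Let $M'$ and $D'$ be the preimages
under $\varphi$ of the products of the even blocks of $M$ and of $D$. Then
\[
U'=S\,M'D'M'\,T,\qquad V'=S\,M'D'M'D'M'\,T,
\]
where $S$ ends with $A'$ and $T$ begins with $(A^*)'$.

Leave aside for the moment the case where $D$ is one block and $P,Q$ are both odd.
In all other cases $D'=Q_1P_1$, where $P_1$ is either empty or equal to
$\varphi^{-1}(P)$, and $Q_1$ is either empty or equal to $\varphi^{-1}(Q)$. Then
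$S$ ends with $P_1$ and $T$ begins with $Q_1$. So $V'$ arises from $U'$ by
replacing $(P_1M'Q_1)^2$ with $(P_1M'Q_1)^3$, and $U'\sim V'$.

In the remaining case $P=\overline e\varphi(e^i)$ and $Q=\varphi(e^j)e$ for some
letter $e$, and $D'=e^{j+1+i}$. Write $S=S_1e^i$, $T=e^jT_1$, and $F=e^iM'e^j$.
Then
\[
U'=S_1\,FeF\,T_1,\qquad V'=S_1\,FeFeF\,T_1.
\]
If $A\ne P$, then $|A|\ge2i+2$, so $S_1$ ends with $e$ and the cores are
neighbours. If $A^*\ne Q$, then $T_1$ begins with $e$, with the same conclusion. If
$A=P$ and $A^*=Q$, then these main blocks are odd, so they are the first and the
last one. In this case $S_1=T_1=\lambda$, $c=\overline e$, and $d=e$.
\end{proof}

\section{Procedure Reduce}\label{Proc}

The function $N$ is computed by the following recursive procedure.\medskip

\noindent\textbf{Procedure Reduce.}\\
\textit{Input.} A word $U$.\\
\textit{Output.} The word $N(U)$.\\
\textbf{Step 1.} If $U\in\K$, return $E$. If $U\in\overline\K$, return
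$\overline E$.\\
\textbf{Step 2.} Put $V:=U^\circ$. If $V$ is not admissible, return $V$.\\
\textbf{Step 3.} Find the frame $(x,c,d,y)$ and the core $V'$ of $V$. Put
$T:=c\,\varphi(N(V'))\,d$.\\
\textbf{Step 4.} If $T=Y^3$ for some $Y$, put $T:=Y^2$. Return $xTy$.\\
\textbf{End.}\medskip

Since $|V'|\le|U|/2$, the recursion terminates.

\begin{lemma}\label{Sound}
For every $U$, the word $N(U)$ is a reduct of $U$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Steps 1 and 2 produce reducts by Lemma~\ref{Kclass} and
Observation~\ref{Clean}, and Step~4 can only replace a cube by a square. At Step~3
we have $V=xc\varphi(V')dy$, and $N(V')$ is a reduct of $V'$. So $xTy\sim V$ and
$|xTy|\le|V|$. If $V'$ is overlap-free, then $N(V')=V'$ and $xTy=V$. Otherwise let
$Se$, with $e\in\Sigma$, be the shortest prefix of $V'$ containing an overlap. By
Observation~\ref{Phi}, the prefix $xc\varphi(S)e$ of $V$ contains an overlap. So
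every overlap-free prefix of $V$ is a prefix of $xc\varphi(S)$. The latter is a
prefix of $xTy$, because the overlap-free word $S$ is a prefix of $N(V')$.
\end{proof}

\begin{lemma}\label{Time}
Procedure Reduce runs in time $O(|U|)$.
\end{lemma}

\begin{proof}
The sets $\K$ and $\overline\K$ are regular. Blocks, pieces, heights, the frame,
and the core are found by scanning the word. To remove cubes of period at most~3,
push the letters on a stack and pop one period whenever the stack ends with such a
cube. By Lemma~\ref{Sound} we have $|T|\le|U|$, and Step~4 just compares the three
thirds of $T$. Thus the procedure takes linear time apart from one recursive call
on a word of at most half the length.
\end{proof}

\section{Bad pairs}\label{Bad}

A pair of admissible neighbours is \emph{bad} if their cores are inequivalent. For
instance, $(aabb)^2$ and $(aabb)^3$ have the cores $aba$ and $ababa$. Say that a
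canonical word $W$ is \emph{recovered} if $N(U)=W$ for all $U\in[W]$. Equivalent
recovered words are clearly equal.

\begin{lemma}\label{BadL}
Let $W\notin\K\cup\overline\K$ be an admissible canonical word with frame
$(x,c,d,y)$, and let all shorter canonical words be recovered. Suppose that $[W]$
contains a bad pair. Then $c=\overline d\ne\lambda$ and $W'=HdH$ for some $H$ such
that $(Hd)^2$ is overlap-free. The core of every word in $[W]$ is equivalent to
$HdH$ or to $HdHdH$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{Kclass} and~\ref{Key}, all words $U\in[W]$ are admissible with the
same frame, $c=\overline d\ne\lambda$, and the class of $U'd$ does not depend on
$U$. Take any bad pair in $[W]$, with cores equivalent to $FdF$ and $FdFdF$. Then
$FdFd\sim W'd$. Moreover,
\begin{equation}\label{Trans}
FdFd\,T\not\sim FdF\quad\text{for all words }T,
\end{equation}
since otherwise $FdF\sim FdFdT\sim Fd\,FdFdT\sim FdFdF$.

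By Lemma~\ref{Prefix}, the word $W'd$ has a prefix $Sd$ with $S\sim FdF$. The words
$Sd$ and $W'd$ are equivalent, shorter than $W$, and canonical by
Lemma~\ref{Canon}. So they are equal. Thus $FdF\sim W'$ and
$FdFdF\sim FdF\,d\,FdF\sim W'dW'$. This holds for every bad pair in $[W]$, so every
core is equivalent to $W'$ or to $W'dW'$.

If the canonical word $W'd$ were not overlap-free, it would be a prefix of some
$Y^3$ with $W'$ beginning with $YY$. Then $W'dT\sim W'$ for some $T$, contrary
to~\eqref{Trans}. So $W'd$ is overlap-free, and by Lemma~\ref{Canon},~3), so is
$dW'$.

Since $dW'\sim(dF)^2$, we have $dW'dW'\sim dW'$. The word $dW'$ is shorter than
$W$, so $N(dW'dW')=dW'$. By Lemma~\ref{Sound}, the prefix $dW'd$ of $dW'dW'$ cannot
be overlap-free. As $dW'$ and $W'd$ are overlap-free, $dW'd$ is itself an overlap
$dHdHd$. Hence $W'=HdH$, $W'd=(Hd)^2$, and $W'dW'\sim HdHdH$.
\end{proof}

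\section{Proofs of the theorems}\label{Proofs}

\begin{proposition}\label{Main}
Every canonical word is recovered.
\end{proposition}

\begin{proof}
Let $W$ be canonical and $U\sim W$. We use induction on $|W|$. If
$W\in\K\cup\overline\K$, then $N(U)=W$ by Lemma~\ref{Kclass}. Otherwise
$U\notin\K\cup\overline\K$, and the procedure computes $V=U^\circ\in[W]$.

\emph{Case 1: $W$ is not admissible.} By Lemma~\ref{Canon}, $W$ has no even inner
block. Both words of a global pair have such a block, so every chain of neighbours
starting at $W$ consists of local pairs. Hence $V$ is not admissible and $N(U)=V$.
The anchors of $V$ and $W$ are similar and have length at most~5, so they are
equal. If there is a piece, it has the same height in both words.

If $W$ has no loops, then neither has $V$, by Observation~\ref{Clean}, and $V=W$.
Otherwise we may assume that $W$ is a factor of length at most~8 of a power of
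$aab$. Its piece has height~3 and is not plain. So both $V$ and $W$ consist of the
same two anchors with a positive number of loops $aba$ between them. In particular,
$V$ has period~3, and $|V|\le8$ because $V$ has been cleaned. Thus $|V|$ and $|W|$
lie between 5 and 8 and are congruent modulo~3. If $V\ne W$, then
$\{V,W\}=\{aabaa,\,aabaabaa\}$. But these words are inequivalent, since having
exactly one letter $b$ is a property shared by neighbours.

\emph{Case 2: $W$ is admissible.} By Lemma~\ref{Key}, $V$ is admissible and has the
frame of $W$. If $V'\sim W'$, then $N(V')=W'$ by Lemma~\ref{Canon} and the
induction hypothesis. The word $T=c\varphi(W')d$ is not a cube, so
$N(U)=xc\varphi(W')dy=W$.

If $V'\not\sim W'$, then $[W]$ contains a bad pair. By Lemma~\ref{BadL}, we have
$W'=HdH$ and $V'\sim HdHdH$. The word $HdHdH$ is a proper prefix of $(Hd)^3$, so it
is canonical. It is shorter than $W$, since $|W|\ge4|H|+4$. Hence $N(V')=HdHdH$.
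As $\varphi(d)=dc$, Step~3 gives $T=(c\varphi(H)d)^3$. Step~4 replaces this by
$(c\varphi(H)d)^2=c\varphi(W')d$, and again $N(U)=W$.
\end{proof}

Proposition~\ref{Main} and Lemmas~\ref{Sound} and~\ref{Time} prove
Theorem~\ref{Th3}.

\begin{proof}[Proof of Theorem~\ref{Th1}]
An almost overlap-free word that is not overlap-free is an overlap $eYeYe$ with
$(eY)^2$ overlap-free. If $Y\ne\lambda$, it is a proper prefix of $(eY)^3$. So all
almost overlap-free words except $aaa$ and $bbb$ are canonical. By
Theorem~\ref{Th3}, a class contains at most one canonical word. It remains to note
that $aaa\sim aa\not\sim bb\sim bbb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Compute $N(U)$ and $N(V)$ and compare them. If they are equal, then $U\sim V$.
Conversely, let $U\sim V$. Their class contains an almost overlap-free word, hence
a canonical word $W$, and $N(U)=W=N(V)$.
\end{proof}

One can also decide in linear time whether $[U]$ contains an almost overlap-free
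word, as Algorithm EqAOF of~\cite{PS} does. Such a word exists if and only if
$N(U)$ is one. This is checked by applying Kfoury's linear-time test for overlaps
in binary words~\cite{Kf} to $N(U)$ without its first letter and to $N(U)$ without
its last letter.

\begin{thebibliography}{10}

\bibitem{BaSu} M.~F.~Bakirov, E.~V.~Sukhanov, Thue--Morse words and the
$\mathcal D$-structure of a free Burnside semigroup, \emph{Izv. Ural. Gos. Univ.
Mat. Mekh.} 18 (2000), 5--19 (in Russian).

\bibitem{Brz} J.~Brzozowski, Open problems about regular languages, in:
\emph{Formal Language Theory: Perspectives and Open Problems}, Academic Press,
1980, 23--47.

\bibitem{Kf} A.~J.~Kfoury, A linear-time algorithm to decide whether a binary word
contains an overlap, \emph{RAIRO Theor. Inform. Appl.} 22 (1988), 135--145.

\bibitem{LaSi} A.~P.~do~Lago, I.~Simon, Free Burnside semigroups, \emph{RAIRO
Theor. Inform. Appl.} 35 (2001), 579--595.

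\bibitem{Ply09} A.~N.~Plyushchenko, Overlap-free words and free Burnside semigroup
with two generators satisfying $x^2=x^3$, \emph{Sib. \`Elektron. Mat. Izv.} 6
(2009), 166--181 (in Russian).

\bibitem{Ply11} A.~N.~Plyushchenko, On the word problem for the free Burnside
semigroups satisfying $x^2=x^3$, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (2011),
no.~11, 89--93.

\bibitem{PS} A.~N.~Plyushchenko, A.~M.~Shur, Almost overlap-free words and the word
problem for the free Burnside semigroup satisfying $x^2=x^3$, arXiv:1102.4315
(2011).

\bibitem{PSDLT} A.~N.~Plyushchenko, A.~M.~Shur, On Brzozowski's conjecture for the
free Burnside semigroup satisfying $x^2=x^3$, in: \emph{Developments in Language
Theory}, Springer, 2011.

\bibitem{ReSa} A.~Restivo, S.~Salemi, Overlap free words on two symbols, in:
\emph{Automata on Infinite Words}, Lecture Notes in Comput. Sci. 192, Springer,
1985.

\end{thebibliography}

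\end{document}
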